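\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\bis}{bis}
\DeclareMathOperator{\disp}{disp}
\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\loss}{loss}

\title{Euclidean Minimum Bisection in the Plane is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bisection of a finite point set divides it into two halves of equal size, and its value is the total distance between points of different halves. The minimum value admits a polynomial-time approximation scheme~\cite{FKK}. Karpinski, Lingas and Sledneu~\cite{KLS1} computed it exactly on the line, while its complexity in higher fixed dimensions has been a longstanding open problem. We prove that the problem is strongly NP-hard in the plane. The proof carries over to Euclidean distances the balanced gadgets that Barsukov and Roy~\cite{BR} used for Maximum Cut on interval graphs. As a consequence, choosing $k$ of the given points with the largest sum of pairwise distances (Max-Sum Dispersion) is strongly NP-hard in $\R^3$.
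\end{abstract}

\noindent\textbf{Keywords:} minimum bisection, max-sum dispersion, Euclidean distance, computational complexity

\section{Introduction}

The input of Euclidean Minimum Bisection is a set $P\subset\R^d$ of even size. The task is to split $P$ into two equal parts so that the sum of the distances between the parts is as small as possible.

Minimum Bisection is NP-complete on graphs~\cite{GJS}, even on unit disk graphs~\cite{DM}. The distances $1$ and $2$ can encode any graph, so the problem is also NP-hard in general metric spaces. On the algorithmic side, Fernandez de la Vega, Karpinski and Kenyon~\cite{FKK} gave a polynomial-time approximation scheme (PTAS) for all metric spaces. A close relative is Max-Sum Dispersion, also called remote-clique, which asks for $k$ of the input points with the largest sum of pairwise distances. Ravi, Rosenkrantz and Tayi~\cite{RRT} proved it NP-hard in general metric spaces, solved it on the line, and left the plane open. It has a PTAS for rectilinear distances in fixed dimension~\cite{FM}, for distances of negative type~\cite{CEZ}, and for doubling metrics~\cite{CEM}.

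Two earlier works come closest to our results. Karpinski, Lingas and Sledneu~\cite{KLS1,KLS2} took up the longstanding question of the exact complexity of geometric cuts and bisections. They answered it for the line and for tree metrics, where dynamic programming gives polynomial algorithms. Cevallos, Eisenbrand and Morell~\cite{CEM} proved that Max-Sum Dispersion is NP-hard in $\R^3$ when the distances are \emph{squared}. For ordinary Euclidean distances, to our knowledge, neither problem was known to be NP-hard in any fixed dimension. We prove that both are. Below, $\bis(P)$ and $\disp(Q,k)$ denote the optimal values of the two problems.

\begin{theorem}\label{th:bis}
Euclidean Minimum Bisection is NP-hard in the plane. More precisely, given an integer $\tau$ and a set $P\subset\Z^2$ whose coordinates are bounded by a fixed polynomial in $|P|$, it is NP-hard to distinguish $\bis(P)\le\tau-1$ from $\bis(P)\ge\tau+1$.
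\end{theorem}

\begin{theorem}\label{th:disp}
Max-Sum Dispersion is NP-hard in $\R^3$. More precisely, given integers $k,\tau$ and a set $Q\subset\Z^3$ whose coordinates are bounded by a fixed polynomial in $|Q|$, it is NP-hard to distinguish $\disp(Q,k)\ge\tau+1$ from $\disp(Q,k)\le\tau-1$.
\end{theorem}

Together with~\cite{KLS1}, Theorem~\ref{th:bis} settles Euclidean Minimum Bisection in every fixed dimension. Because of the gap, the hardness does not come from comparing sums of square roots. The optimal values are polynomially bounded, so the gap also shows that neither problem has a fully polynomial-time approximation scheme unless $\mathrm{P}=\mathrm{NP}$.

\section{Preliminaries}\label{sec:prelim}

We write $|p-q|$ for the Euclidean distance. A sum indexed by $\{p,q\}$ runs over unordered pairs of distinct elements. For a finite point set $S$, let
\[
T(S)=\sum_{\{p,q\}\subseteq S}|p-q|.
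\]
Then $\disp(Q,k)$ is the maximum of $T(S)$ over the $k$-element subsets $S$ of $Q$.

A \emph{coloring} of $P$ is a map $\chi\colon P\to\{+1,-1\}$, where $+1$ stands for Red and $-1$ for Blue. It is a \emph{bisection} if $\sum_p\chi(p)=0$. Its \emph{value} $\cut(\chi)$ is the sum of the distances between Red and Blue points, and $\bis(P)$ is the smallest value of a bisection. The \emph{score} of $\chi$ is
\begin{equation}\label{eq:score}
\Phi(\chi)=\sum_{\{p,q\}\subseteq P}\chi(p)\chi(q)\,|p-q|=T(P)-2\cut(\chi).
\end{equation}
Thus the minimum bisections are the bisections of maximum score.

For a graph $G$, let $\mc(G)$ be the number of edges in a maximum cut. Given a cubic graph $G$ and an integer $c$, it is NP-complete to decide whether $\mc(G)\ge c$~\cite{Yan,BK}.

The symbol $O(X)$ denotes a quantity of either sign whose absolute value is at most an absolute constant times $X$. The word \emph{large} means larger than an absolute constant.

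Let $\rho(x,y)=\sqrt{x^2+y^2}$. This function is homogeneous of degree $1$ and smooth away from the origin. Hence, for $b\le6$,
\begin{equation}\label{eq:deriv}
\text{every partial derivative of $\rho$ of order $b$ is }O(\rho^{1-b}).
\end{equation}
One derivative has a special role. Differentiating $\partial_x^2\rho=y^2/\rho^3$ twice in $y$ gives
\begin{equation}\label{eq:J}
J:=\partial_x^2\partial_y^2\rho=\frac{2}{\rho^3}-\frac{15x^2y^2}{\rho^7}.
\end{equation}
The function $J$ is even in each variable. Since $x^2y^2\le\rho^4/4$, we have $|J|\le2/\rho^3$. On both coordinate axes, $J=2/\rho^3>0$.

\section{Background}

Our reduction follows the hardness proofs for Maximum Cut on interval graphs. Adhikary, Bose, Mukherjee and Roy~\cite{ABMR} represent the vertices and edges of a cubic graph by gadgets that have two good colorings each, and they connect the gadgets by long intervals. De Figueiredo, de Melo, Oliveira and Silva~\cite{FMOS} replace each connection by a chain of links, which brings the number of lengths down to four.

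Barsukov and Roy~\cite{BR} need only two lengths. Their basic piece is the \emph{3-block}, made of three groups of identical short intervals of sizes $x,2x,x$. A maximum cut colors the groups almost alternately. The piece therefore stores one bit while containing almost equally many intervals of each color. Short links tie several 3-blocks into one gadget. A long link can pass over such a gadget, and it gains almost the same whichever bit the gadget stores.

This is the idea that we borrow. With their signs, the sizes $x,-2x,x$ form a second difference. We use the mixed second difference in the plane, that is, the four corners of a small rectangle with alternating colors. We also keep the two lengths of links.

The new difficulty is that every two points interact, and more strongly the farther apart they are. Cancellation can only be approximate, and we need it twice: within one rectangle, and along a whole gadget. On the other hand, the plane lets two chains cross, so the switch gadget of~\cite{BR} is not needed.

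Several other ingredients are standard. An alternately colored rectangle is a quadrupole in the sense of electrostatics, and our intermediate problem is an Ising model, as in~\cite{Bar}. Grids of crossing chains are used to embed Ising models in hardware~\cite{Choi}. Encoding Maximum Cut by a signed incidence matrix goes back at least to Alon and Naor~\cite{AN}. Lemma~\ref{lem:charge} is a quantitative form of an argument of Schoenberg~\cite{Sch}.

\section{Overview of the reduction}

From a cubic graph $G$ we build a set $P$ consisting of the corners of many tiny rectangles. A minimum bisection colors each rectangle alternately, which can be done in two ways. So each rectangle carries a sign. The interaction of two rectangles is proportional to $J$, and it decays as the cube of their distance.

Each vertex of $G$ becomes a horizontal row of rectangles with short links, of length $1$. Each edge becomes a vertical column of rectangles with long links, of length $\lambda$. Since $J$ is positive on the axes, every row and every column prefers to have a single sign. Every column crosses every row in the middle of a long link.

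A long link has strength of order $\lambda^{-3}$. A row with a single sign acts on a column with strength only $O(\lambda^{-4})$, because $J$ integrates to zero along the row. To make a column feel a particular row, we slightly change the width of the rectangle at their crossing. For an edge $uv$, we widen the rectangle in row $u$ and narrow the one in row $v$. The two effects cancel when the rows have the same sign, and they add up otherwise. The score therefore measures the size of a cut of $G$.

\begin{example}
Figure~\ref{fig:layout} shows the layout for $G=K_4$, with the edges in the order $12,13,14,23,24,34$. Give rows $1,2$ the sign $+1$ and rows $3,4$ the sign $-1$. Columns $\cE_2,\dots,\cE_5$ then earn the same bonus by taking the sign $+1$. Columns $\cE_1$ and $\cE_6$ earn essentially nothing with either sign.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
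\draw[dotted] (-3.6,2) rectangle (-2.6,3);
\fill[red] (-3.6,2) circle (3pt);
\fill[red] (-2.6,3) circle (3pt);
\fill[blue] (-3.6,3) circle (3pt);
\fill[blue] (-2.6,2) circle (3pt);
\foreach \p in {1,...,4}{
  \draw[thick] (0,\p)--(7,\p);
  \node[left] at (0,\p) {$\cV_{\p}$};}
\foreach \n/\p/\q in {1/1/2,2/1/3,3/1/4,4/2/3,5/2/4,6/3/4}{
  \foreach \y in {0,...,19}{\fill (\n,0.125+0.25*\y) circle (1pt);}
  \node[below] at (\n,0) {$\cE_{\n}$};
  \node[above right] at (\n,\p) {$+$};
  \node[above right] at (\n,\q) {$-$};}
\end{tikzpicture}
\caption{An alternately colored rectangle, and the layout for $K_4$ (not to scale). The symbols $+$ and $-$ mark the crossings with a widened and a narrowed rectangle.}
\label{fig:layout}
\end{figure}

\section{Gadgets}

Let $G$ have vertices $1,\dots,n$ and edges $e_1,\dots,e_m$, where $m=3n/2$. We assume that $m$ is large, since smaller instances can be solved directly. Put
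\[
\lambda=2m^5,\qquad h=\lambda^4,\qquad \delta=\tfrac1{40}.
\]
The height $a\le1/4$ of the rectangles is fixed in Section~\ref{sec:construction}.

\paragraph{4-block.}
A \emph{site} is a point $z\in\Z^2$ with a \emph{weight} $w_z\in\{1-\delta,1,1+\delta\}$. Its rectangle is $R_z=z+[0,w_za]\times[0,a]$, and its \emph{4-block} $\cB_z$ is the set of the four corners of $R_z$. The block is \emph{alternating with sign $s_z\in\{+1,-1\}$} if the lower left and upper right corners have color $s_z$ and the other two have color $-s_z$.

For any sites $z,z'$, possibly equal, and any $p\in R_z$ and $p'\in R_{z'}$, we have
\begin{equation}\label{eq:close}
|(p-p')-(z-z')|\le2a.
\end{equation}
In particular, the rectangles of distinct sites are at distance at least $1/2$.

\paragraph{Vertex gadget.}
A vertex gadget is a horizontal sequence of $(m+1)h+1$ sites, with consecutive sites at distance $1$. Three of its sites, called \emph{contacts}, have weight $1\pm\delta$. All others have weight $1$.

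\paragraph{Edge gadget.}
An edge gadget is a vertical sequence of $(n+1)h/\lambda$ sites of weight $1$, with consecutive sites at distance $\lambda$.

\medskip
The next two lemmas are the two cancellations. The first computes the interaction of two blocks.

\begin{lemma}\label{lem:pair}
Let $z\ne z'$, and suppose that $\cB_z$ and $\cB_{z'}$ are alternating with signs $s_z$ and $s_{z'}$. Then
\[
\sum_{p\in\cB_z}\sum_{p'\in\cB_{z'}}\chi(p)\chi(p')\,|p-p'|
=a^4\bigl(s_zs_{z'}w_zw_{z'}J(z-z')+O(a)\bigr).
\]
\end{lemma}

\begin{proof}
If $g$ is smooth near $R_z$, the fundamental theorem of calculus gives
\[
\sum_{p\in\cB_z}\chi(p)g(p)=s_z\int_{R_z}\partial_x\partial_yg.
\]
Apply this to $\rho(p-p')$, first in $p$ and then in $p'$. Each of the two derivatives in $p'$ changes the sign. So the sum in the statement equals
\[
s_zs_{z'}\int_{R_z}\int_{R_{z'}}J(p-p')\,dp'\,dp.
\]
The rectangles have areas $w_za^2$ and $w_{z'}a^2$. By~\eqref{eq:deriv}, the gradient of $J$ is $O(1)$ where $\rho\ge1/2$. Hence $J(p-p')=J(z-z')+O(a)$ by~\eqref{eq:close}.
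\end{proof}

The second lemma will show that a row with a single sign is almost invisible from a distance.

\begin{lemma}\label{lem:row}
For every real $\eta$ with $|\eta|\ge1$,
\[
\sum_{x\in\Z}|J(x,\eta)|=O(\eta^{-2})
\qquad\text{and}\qquad
\sum_{x\in\Z}J(x,\eta)=O(\eta^{-4}).
\]
\end{lemma}

\begin{proof}
For $b\in\{3,5\}$ we have
\begin{equation}\label{eq:sum}
\sum_{x\in\Z}\rho(x,\eta)^{-b}\le|\eta|^{-b}+\int_\R(x^2+\eta^2)^{-b/2}\,dx=O(|\eta|^{1-b}).
\end{equation}
The case $b=3$ gives the first claim.

The function $J(\cdot,\eta)$ is the derivative of $\partial_x\partial_y^2\rho(\cdot,\eta)$, which tends to $0$ at $\pm\infty$ by~\eqref{eq:deriv}. Therefore $\int_\R J(t,\eta)\,dt=0$. If $|t-x|\le1/2$, then $\rho(t,\eta)\ge\rho(x,\eta)/2$, and so $\partial_x^2J(t,\eta)=O(\rho(x,\eta)^{-5})$. Taylor's formula at $x$, whose linear term integrates to zero, gives
\[
J(x,\eta)=\int_{x-1/2}^{x+1/2}J(t,\eta)\,dt+O\bigl(\rho(x,\eta)^{-5}\bigr).
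\]
Sum this over $x\in\Z$ and apply~\eqref{eq:sum} with $b=5$.
\end{proof}

\section{Construction of the point set}\label{sec:construction}

Let $Y=\lambda(\Z+\frac12)$. This is a set of integers, because $\lambda$ is even. For $1\le i\le n$ and $1\le j\le m$, place the gadgets
\begin{align*}
\cV_i&=\{(x,ih): x\in\Z,\ 0\le x\le(m+1)h\},\\
\cE_j&=\{(jh,y): y\in Y,\ 0\le y\le(n+1)h\}.
\end{align*}
For each edge $e_j=uv$ with $u<v$, set $\varepsilon_{uj}=1$ and $\varepsilon_{vj}=-1$, and set $\varepsilon_{ij}=0$ for all other $i$. The site $(jh,ih)\in\cV_i$ gets weight $1+\delta\varepsilon_{ij}$. Every remaining site gets weight $1$.

Let $Z$ be the set of all sites and let $N=|Z|$. Define
\[
a=\frac{1}{N^2\lambda^4},\qquad P=\bigcup_{z\in Z}\cB_z.
\]
The following properties are immediate from the coordinates, since $\lambda$ divides $h$.

\begin{enumerate}
\item[(P1)] The gadgets are pairwise disjoint, $|\cE_j|\le h$, and $h\le N=O(m^2h)$.
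\item[(P2)] Two sites in different vertex gadgets are at distance at least $h$. So are two sites in different edge gadgets.
\item[(P3)] Fix $i$ and $j$. As $(jh,y)$ runs over $\cE_j$, the numbers $y-ih$ are distinct elements of $Y$, and they include all of $Y\cap[-h,h]$. As $(x,ih)$ runs over $\cV_i$, the numbers $x-jh$ include all integers in $[-h,h]$.
\end{enumerate}

We will use the constant
\[
\kappa=32\,(1+3^{-3}+5^{-3}+\cdots),\qquad 32<\kappa<34.
\]
It is chosen so that
\begin{equation}\label{eq:Y}
\sum_{\eta\in Y}\frac{2}{|\eta|^3}=\kappa\lambda^{-3}.
\end{equation}
In the same way, $\sum_{\eta\in Y}\eta^{-2}=O(\lambda^{-2})$ and $\sum_{\eta\in Y}\eta^{-4}=O(\lambda^{-4})$.

\section{Gadget partitions}

We now determine the optimal colorings, first of the blocks, then of the vertex gadgets, and finally of the edge gadgets. The first lemma penalizes blocks that are not balanced.

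\begin{lemma}\label{lem:charge}
Let $q\colon Z\to\Z$ be a function that is not identically zero and satisfies $\sum_zq_z=0$. Then
\[
\sum_{\{z,z'\}\subseteq Z}q_zq_{z'}|z-z'|\le-\frac17.
\]
\end{lemma}

\begin{proof}
For every $r\ge0$,
\[
r=\frac1{2\sqrt\pi}\int_0^\infty\bigl(1-e^{-tr^2}\bigr)\,t^{-3/2}\,dt.
\]
Let $\Gamma(t)=\sum_{z,z'}q_zq_{z'}e^{-t|z-z'|^2}$, where the sum is over all ordered pairs, including $z=z'$. Since $\sum_zq_z=0$, we obtain
\[
\sum_{\{z,z'\}}q_zq_{z'}|z-z'|=-\frac1{4\sqrt\pi}\int_0^\infty\Gamma(t)\,t^{-3/2}\,dt.
\]
The Gaussian kernel is positive definite~\cite{Sch}, so $\Gamma(t)\ge0$ for all $t>0$. For $t\ge3$,
\[
\sum_{u\in\Z^2\setminus\{0\}}e^{-t|u|^2}\le\Bigl(1+\frac{2e^{-3}}{1-e^{-3}}\Bigr)^2-1<\frac12.
\]
Together with $|q_zq_{z'}|\le(q_z^2+q_{z'}^2)/2$, this gives $\Gamma(t)\ge\frac12\sum_zq_z^2\ge1$ for $t\ge3$. Here we used that at least two of the integers $q_z$ are nonzero. The integral is therefore at least $\int_3^\infty t^{-3/2}\,dt=2/\sqrt3$, and $1/(2\sqrt{3\pi})>1/7$.
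\end{proof}

\begin{lemma}\label{lem:blocks}
In a minimum bisection of $P$, every 4-block is alternating.
\end{lemma}

\begin{proof}
Recall that $N^2a=\lambda^{-4}$. For a bisection $\chi$, let $q_z=\sum_{p\in\cB_z}\chi(p)$. Then $\sum_zq_z=0$, and~\eqref{eq:close} gives
\[
\Phi(\chi)=\sum_{\{z,z'\}}q_zq_{z'}|z-z'|+O(\lambda^{-4}).
\]
A coloring with all blocks alternating is a bisection with $q=0$. By Lemma~\ref{lem:charge}, every bisection of maximum score therefore has $q=0$. That is, each block has two points of each color.

Consider any coloring with $q=0$. Split each block into two Red--Blue pairs. If $p,p'$ and $r,r'$ are such pairs from different blocks, the four distances between them contribute
\[
|p-r|-|p'-r|-|p-r'|+|p'-r'|
\]
to the score. This is $O(a^2)$, because the second derivatives of $\rho$ are $O(1)$ where $\rho\ge1/2$. So the pairs of points from different blocks contribute $O(N^2a^2)=O(a\lambda^{-4})$ in total.

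Now let a block have side lengths $\alpha,\beta$ and diagonal $\gamma$. The pairs inside it contribute $2\gamma-2\alpha-2\beta$ if it is alternating. Otherwise they contribute $2\alpha-2\beta-2\gamma$ or $2\beta-2\alpha-2\gamma$. The difference is at least $4(\gamma-\max\{\alpha,\beta\})>a$. For large $m$, this exceeds any possible gain from the pairs in different blocks.
\end{proof}

A coloring with all blocks alternating is described by its signs $s\colon Z\to\{+1,-1\}$. Denote it by $\chi_s$. Lemma~\ref{lem:pair} gives
\begin{equation}\label{eq:PhiPsi}
\Phi(\chi_s)=\Phi_0+a^4\bigl(\Psi(s)+O(\lambda^{-4})\bigr),
\qquad\text{where}\quad
\Psi(s)=\sum_{\{z,z'\}\subseteq Z}s_zs_{z'}w_zw_{z'}J(z-z').
\end{equation}
Here $\Phi_0$ is the contribution of the pairs inside blocks, which does not depend on $s$.

We split $\Psi$ according to the gadgets that contain $z$ and $z'$. For a gadget $X$, and for all $i$ and $j$, put
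\begin{align*}
\loss_X(s)&=\sum_{\{z,z'\}\subseteq X}(1-s_zs_{z'})\,w_zw_{z'}J(z-z'),\\
C_{ij}(s)&=\sum_{z\in\cV_i}\sum_{z'\in\cE_j}s_zs_{z'}w_zJ(z-z').
\end{align*}
Each gadget is parallel to an axis, so every term of $\loss_X(s)$ is nonnegative. By (P1) and (P2), the pairs in two different vertex gadgets or in two different edge gadgets contribute $O(N^2h^{-3})=O(m^4\lambda^{-4})$. Hence
\begin{equation}\label{eq:split}
\Psi(s)=\Psi_0-\sum_X\loss_X(s)+\sum_{i,j}C_{ij}(s)+O(m^4\lambda^{-4}),
\end{equation}
where $\Psi_0=\sum_X\sum_{\{z,z'\}\subseteq X}w_zw_{z'}J(z-z')$ does not depend on $s$.

\begin{lemma}\label{lem:vertex}
If $s$ maximizes $\Psi$, then $s$ is constant on every vertex gadget.
\end{lemma}

\begin{proof}
By (P3) and the first claim of Lemma~\ref{lem:row}, for every $s$,
\[
C_{ij}(s)=O\Bigl(\sum_{\eta\in Y}\eta^{-2}\Bigr)=O(\lambda^{-2}).
\]
So~\eqref{eq:split} becomes $\Psi(s)=\Psi_0-\sum_X\loss_X(s)+O(m^2\lambda^{-2})$. If all signs are $+1$, there is no loss. If $s$ is not constant on $\cV_i$, then two sites at distance $1$ have opposite signs. This pair alone gives $\loss_{\cV_i}(s)\ge4(1-\delta)^2>3$. For large $m$, such an $s$ is not a maximizer.
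\end{proof}

\begin{lemma}\label{lem:edge}
Suppose that $s$ has a constant value $s_i$ on each $\cV_i$. Let $e_j=uv$ with $u<v$, and put
\[
\Theta_j(s)=\sum_{i=1}^nC_{ij}(s)-\loss_{\cE_j}(s).
\]
\begin{enumerate}
\item[(i)] If $s$ has a constant value $t$ on $\cE_j$, then $\Theta_j(s)=t\,(s_u-s_v)\,\delta\kappa\lambda^{-3}+O(m\lambda^{-4})$.
\item[(ii)] If $s$ is not constant on $\cE_j$, then $\Theta_j(s)\le-2\lambda^{-3}+O(m\lambda^{-4})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i$ and a site $z'=(jh,y)$ of $\cE_j$, and let $\eta=y-ih$. We claim that
\begin{equation}\label{eq:field}
\sum_{z\in\cV_i}w_zJ(z-z')=\delta\varepsilon_{ij}\,\frac{2}{|\eta|^3}+O(\eta^{-4}+h^{-2}).
\end{equation}
First replace all weights by $1$. By (P3), the resulting sum differs from $\sum_{x\in\Z}J(x,\eta)$ by at most $\sum_{|x|>h}2|x|^{-3}=O(h^{-2})$. By Lemma~\ref{lem:row}, the full sum is $O(\eta^{-4})$. Now restore the weights. The site $(jh,ih)$ adds $\delta\varepsilon_{ij}J(0,\eta)=2\delta\varepsilon_{ij}|\eta|^{-3}$. There are at most three other contacts in $\cV_i$. Each is at distance at least $h$ from $z'$ and adds $O(h^{-3})$. This proves~\eqref{eq:field}.

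Multiply~\eqref{eq:field} by $s_is_{z'}$ and sum over $z'\in\cE_j$. By (P1) and (P3), the error terms add up to $O(\lambda^{-4}+h^{-1})=O(\lambda^{-4})$. Summing over $i$ then gives
\begin{equation}\label{eq:column}
\sum_{i=1}^nC_{ij}(s)=\delta\sum_{z'=(jh,y)\in\cE_j}s_{z'}\Bigl(\frac{2s_u}{|y-uh|^3}-\frac{2s_v}{|y-vh|^3}\Bigr)+O(m\lambda^{-4}).
\end{equation}
By (P3) and~\eqref{eq:Y}, for every $i$,
\[
\sum_{(jh,y)\in\cE_j}\frac{2}{|y-ih|^3}=\kappa\lambda^{-3}+O(h^{-2}).
\]
If $s$ is constant on $\cE_j$, the loss is zero, and (i) follows. Otherwise two sites of $\cE_j$ at distance $\lambda$ have opposite signs, so $\loss_{\cE_j}(s)\ge4\lambda^{-3}$. The main term of~\eqref{eq:column} is at most $2\delta\kappa\lambda^{-3}<2\lambda^{-3}$, and (ii) follows.
\end{proof}

\paragraph{Reduction.}
Let $\mathbf1$ be the assignment in which every sign is $+1$. Let $M=40\lambda^3a^{-4}$, and let $MP$ be the set $P$ scaled by $M$. Define $C_0=M\cut(\chi_{\mathbf1})$, the value of the corresponding bisection of $MP$.

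\begin{lemma}\label{lem:value}
We have $\bis(MP)=C_0-\kappa\mc(G)+O(1/m)$.
\end{lemma}

\begin{proof}
Suppose that $s$ is constant on each vertex gadget. Then~\eqref{eq:split} reads
\[
\Psi(s)=\Psi_0+\sum_{j=1}^m\Theta_j(s)+O(m^4\lambda^{-4}).
\]
The signs $s_1,\dots,s_n$ define a cut of $G$. By Lemma~\ref{lem:edge}, up to an error of $O(m\lambda^{-4})$, the term $\Theta_j(s)$ is at most $2\delta\kappa\lambda^{-3}$ if $e_j$ is cut, and at most $0$ otherwise. These bounds are attained simultaneously, up to the same error, by giving each $\cE_j$ the sign of the smaller endpoint of $e_j$. Every cut of $G$ arises from some choice of $s_1,\dots,s_n$. With Lemma~\ref{lem:vertex}, we conclude that
\[
\max_s\Psi(s)=\Psi_0+2\delta\kappa\lambda^{-3}\mc(G)+O(m^4\lambda^{-4}).
\]
Lemma~\ref{lem:edge}(i) also gives $\Psi(\mathbf1)=\Psi_0+O(m^4\lambda^{-4})$.

By Lemma~\ref{lem:blocks}, the maximum score of a bisection is $\max_s\Phi(\chi_s)$. Hence~\eqref{eq:score} and~\eqref{eq:PhiPsi} yield
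\[
\cut(\chi_{\mathbf1})-\bis(P)=\frac{\max_s\Phi(\chi_s)-\Phi(\chi_{\mathbf1})}{2}
=a^4\bigl(\delta\kappa\lambda^{-3}\mc(G)+O(m^4\lambda^{-4})\bigr).
\]
Multiply by $M$, and use $40\delta=1$ and $m^4/\lambda=1/(2m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bis}]
Let $(G,c)$ be an instance of Maximum Cut on cubic graphs, with $c\le m$. The numbers $1/a$ and $40w_z$ are integers, so $MP\subset\Z^2$. The set $MP$ has $4N$ points, and $N$ is polynomial in $m$. Since $N\ge\lambda^4$, the coordinates are bounded by a fixed polynomial in $N$.

The number $C_0$ is a sum of polynomially many square roots of integers. So we can compute in polynomial time an integer $\tau$ within distance $1$ of $C_0-\kappa(c-\frac12)$. For large $m$, the error in Lemma~\ref{lem:value} is at most $1$. If $\mc(G)\ge c$, then
\[
\bis(MP)\le C_0-\kappa c+1\le\tau+2-\kappa/2\le\tau-1.
\]
If $\mc(G)\le c-1$, then
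\[
\bis(MP)\ge C_0-\kappa(c-1)-1\ge\tau-2+\kappa/2\ge\tau+1.\qedhere
\]
\end{proof}

\section{Dispersion in three dimensions}

Let $(P,\tau)$ now denote an instance given by Theorem~\ref{th:bis}, with $|P|=2k$ and $k$ large. Let $\Delta$ be a positive integer, polynomial in $k$, such that $|p|\le\Delta$ for all $p\in P$. Put $D_p=\sum_{q\in P}|p-q|\le4k\Delta$. For a $k$-element subset $S$ of $P$, write $\cut(S)$ for the value of the bisection $(S,P\setminus S)$. Then
\begin{equation}\label{eq:linear}
T(S)-\frac12\sum_{p\in S}D_p=-\frac12\cut(S).
\end{equation}
So Minimum Bisection is Max-Sum Dispersion with a price $D_p/2$ on each chosen point. We use the third coordinate to charge these prices.

Put $K=k^4\Delta$ and $L=K^3$. For each $p\in P$, compute an integer multiple $\zeta_p$ of $K^{-2}$ with
\[
\Bigl|\zeta_p+\frac{13D_p}{40K}\Bigr|\le K^{-2},
\]
and let $\hat p=(p,\zeta_p)\in\R^3$. Then $|\zeta_p|\le2k^{-3}$ and $|\hat p|\le2\Delta$.

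Let $U$ consist of the four vectors $(\pm12,0,-5)$ and $(0,\pm12,-5)$. Each has length $13$, and their sum is $(0,0,-20)$. For $u\in U$, let
\[
A_u=\{\ell u:\ell=L+1,\dots,L+K\}.
\]
We call the $4K$ points of $A=\bigcup_uA_u$ \emph{anchors}. Finally, let $Q=A\cup\{\hat p:p\in P\}$.

\begin{lemma}\label{lem:anchors}
Every subset of $Q$ of size $4K+k$ that maximizes $T$ contains all the anchors.
\end{lemma}

\begin{proof}
Such a subset omits exactly $k$ points of $Q$, so it contains some point $\hat p$. Suppose that it omits an anchor $b=\ell u$. We compare the contributions of $b$ and $\hat p$.

For $u'\in U\setminus\{u\}$ and $\ell'>L$,
\[
|\ell u-\ell'u'|^2=169(\ell-\ell')^2+\ell\ell'|u-u'|^2\ge L^2|u-u'|^2.
\]
The three distances $|u-u'|$ are $24$, $12\sqrt2$ and $12\sqrt2$, and their sum exceeds $57$. Each $A_{u'}$ has at least $K-k$ chosen points. So the distances from $b$ to the chosen anchors add up to at least $57(K-k)L\ge57(1-k^{-3})KL$.

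The distances from $\hat p$ to all points of $Q$ add up to at most
\[
4K\bigl(13(L+K)+2\Delta\bigr)+8k\Delta=52KL+O(K^2).
\]
For large $k$, replacing $\hat p$ by $b$ increases $T$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $C_1=T(A)+k\sum_{b\in A}|b|$. Then $\disp(Q,4K+k)=C_1-\frac12\bis(P)+O(1/k)$.
\end{lemma}

\begin{proof}
For $b\in A$ and $p\in P$, Taylor's formula gives
\[
|b-\hat p|=|b|-\frac{\langle b,\hat p\rangle}{|b|}+O(\Delta^2/L).
\]
We have $\sum_{b\in A}b/|b|=(0,0,-20K/13)$ and $K\Delta^2/L=k^{-8}$. Therefore
\[
\sum_{b\in A}|b-\hat p|=\sum_{b\in A}|b|+\frac{20K}{13}\zeta_p+O(k^{-8})
=\sum_{b\in A}|b|-\frac{D_p}{2}+O(k^{-4}).
\]
Also, $|\hat p-\hat q|=|p-q|+O(k^{-3})$ for all $p,q\in P$. Hence every $k$-element subset $S$ of $P$ satisfies
\[
T\bigl(A\cup\{\hat p:p\in S\}\bigr)=C_1+T(S)-\frac12\sum_{p\in S}D_p+O(1/k).
\]
The claim follows from~\eqref{eq:linear} and Lemma~\ref{lem:anchors}.
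\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:disp}]
For large $k$, the error in Lemma~\ref{lem:lift} is at most $1/4$. Thus $\disp(Q,4K+k)$ is at least $C_1-\tau/2+1/4$ if $\bis(P)\le\tau-1$. It is at most $C_1-\tau/2-1/4$ if $\bis(P)\ge\tau+1$.

The scaled set $K^2Q$ has $4K+2k$ points, which is polynomial in $k$. Its coordinates are integers of absolute value $O(K^5)$. Compute an integer $\tau'$ within distance $1$ of $K^2(C_1-\tau/2)$. Since $K^2/4\ge2$, the value $\disp(K^2Q,4K+k)$ is at least $\tau'+1$ in the first case and at most $\tau'-1$ in the second.
\end{proof}

\section{Conclusion}

Euclidean Minimum Bisection is polynomial on the line~\cite{KLS1} and, by Theorem~\ref{th:bis}, strongly NP-hard in every dimension $d\ge2$. Max-Sum Dispersion is strongly NP-hard in every dimension $d\ge3$. Our proof of the latter spends one coordinate on the prices in~\eqref{eq:linear}, so it leaves the planar case of~\cite{RRT} unanswered.

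\begin{question}
Is Max-Sum Dispersion NP-hard in the Euclidean plane?
\end{question}

Our reduction also depends on the direction of optimization. By Lemma~\ref{lem:charge}, minimizing the cut forces the blocks to be balanced. Maximizing it rewards unbalanced blocks, and then neither cancellation is available.

\begin{question}
Is there a fixed dimension in which Euclidean Maximum Cut or Euclidean Maximum Bisection is NP-hard?
\end{question}

\end{document}
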